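\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathbb{V}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hilb}{Hilb}

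\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem 3.2}
\newtheorem*{thmB}{Theorem 4.2}
\newtheorem*{thmC}{Theorem 4.3}
\newtheorem*{thmD}{Theorem 5.3}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Short proofs for quivers of sections on toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdelgadir used refined quiver representations to define linear series on toric orbifolds, and to join $[\AA^n/G]$ to the $G$-Hilbert scheme by variation of GIT when $G$ is finite abelian. We give short proofs of his main theorems. Base-point freeness follows from a sign argument on a complete fan. The wall-crossing theorem follows from one monomial identity and the properness of the Hilbert--Chow morphism, and it needs no special basis of the lattice of relations.
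\end{abstract}

\section{Introduction}

This article simplifies the proofs of the main theorems of Abdelgadir \cite{Abd}. That paper attaches to a collection $\LL=(\OO_\XX,L_1,\dots,L_r)$ of line bundles on a projective toric orbifold $\XX$ a labelled quiver $(Q,\div)$ and a rational map $\psi_\theta\colon\XX\dashrightarrow\MM_\theta(Q,\div)$ to a stack of refined representations. It ends by exhibiting $[\AA^n/G]$ and $\Hilb^G(\AA^n)$ as two GIT quotients of one affine variety.

The construction grew out of King's moduli spaces of quiver representations \cite{King}, the quivers of sections of Craw--Smith \cite{CS}, and the toric description of $\Hilb^G(\AA^n)$ by Craw--Maclagan--Thomas \cite{CMT}. Refined representations were taken further by Abdelgadir--Ueda \cite{AU} and Abdelgadir--Chan \cite{AC}. The wall-crossing problem for nonabelian groups is studied by Abdelgadir--Segal \cite{AS} and van de Kreeke \cite{vdK}. For the theorems below we know of no proofs other than those of \cite{Abd}.

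The introduction of \cite{Abd} singles out four theorems, and we prove all four without using any result of that paper. Two of them have long proofs there, and these are the ones we simplify in substance. The first is \cite[Theorem 4.13]{Abd}. Write $\LL_{\rm bpf}$ for the set of those $L_j\otimes L_i^\vee$ that are base-point free.

\begin{thmB}
If $\ZZ\LL$ and $\ZZ\LL_{\rm bpf}$ have the same rank, then $\psi_\theta$ is a morphism for some generic $\theta$.
\end{thmB}

The difficulty is to show that a certain set of weights spans the weight space. In \cite[Lemmas 4.10 and 4.11]{Abd} the necessary relations are constructed, using Minkowski sums of polytopes, the Nullstellensatz, and some bookkeeping of torsion and denominators. We argue dually. A linear form that kills these weights is nonnegative on every arrow. So is its negative, and hence it is zero.

The second is the wall-crossing theorem \cite[Theorem 5.4]{Abd}. It concerns the lattice of relations $R$ of the McKay quiver and a binomial ideal $I_{\LL,\BB}$, defined in Section \ref{McKay}.

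\begin{thmD}
Let $G\subset\GL(n,\kk)$ be finite abelian, and let $\BB$ be any set of elements of the form $\ee_{\rho+\sigma}-\ee_\rho-\ee_\sigma$ that generates $R$. For suitable generic $\theta_1$ and $\theta_2$,
\[
[\VV(I_{\LL,\BB})^{ss}_{\theta_1}/\PGL(\alpha)]\cong[\AA^n/G],\qquad
[\VV(I_{\LL,\BB})^{ss}_{\theta_2}/\PGL(\alpha)]\cong\Hilb^G(\AA^n).
\]
\end{thmD}

The proof in \cite{Abd} examines the chart of an arbitrary semi-invariant monomial of weight $\theta_2$. To factor such a monomial into paths, it first builds a basis $\BB$ with a sign property from a cyclic decomposition of $G^\vee$. We examine only the obvious charts. They glue to $\Hilb^G(\AA^n)$, which is proper over $\AA^n/G$, so they already cover the irreducible GIT quotient. The special basis, the factorization and the elimination of variables from ideals all disappear, and the theorem holds for more sets $\BB$.

The remaining two are \cite[Theorems 3.5 and 4.18]{Abd}.

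\begin{thmA}
For refined representations, $\theta$-(semi)stability agrees with GIT (semi)stability for the character $\chi_\theta$.
\end{thmA}

\begin{thmC}
When $\psi_\theta$ is a morphism, it is representable exactly when $L_1\oplus\dots\oplus L_r$ is $\pi$-ample.
\end{thmC}

Each of these is a direct translation of a standard criterion. Our proofs are shorter than the originals, but they use the same ideas and we claim no novelty for them.

Several other ingredients are borrowed. The cones in which we choose $\theta,\theta_1,\theta_2$, the description of the $\theta_1$-semistable locus, and the relation behind \eqref{key} come from \cite{Abd}. Lemma \ref{hilb} is due to Craw--Maclagan--Thomas \cite[Proposition 5.2]{CMT}; it is quoted in \cite{Abd}, and we include a proof. The elements $\ee_{\rho+\sigma}-\ee_\rho-\ee_\sigma$ appear, up to sign, in Tonini's work \cite{Ton} as the weights of the structure constants of abelian covers. Identifying a moduli space by an open-and-closed argument is a standard device.

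Section \ref{Back} fixes notation and recalls the numerical criterion. Stability of refined representations is treated in Section \ref{Refine}, linear series in Section \ref{Quiver}, and the McKay quiver in Section \ref{McKay}.

\subsubsection*{Conventions and Notation}
We work over an algebraically closed field $\kk$ of characteristic $0$, and points are $\kk$-points. Quivers are finite and connected. For a set $\LL$ of line bundles, $\ZZ\LL$ is the subgroup of the Picard group that it generates.

\section{Background}\label{Back}

\subsection{Quivers}
A quiver $Q$ has vertices $Q_0$, arrows $Q_1$, and head and tail maps $h,t$. The map $\inc\colon\ZZ^{Q_1}\to\ZZ^{Q_0}$ sends an arrow $a$ to $\ee_{h(a)}-\ee_{t(a)}$, and $\Wt(Q)$ is its image. We identify a path with the sum of its arrows. For $\eta,\alpha\in\ZZ^{Q_0}$ put $\eta(\alpha)=\sum_i\eta_i\alpha_i$, and for a $Q_0$-graded vector space $M$ put $\eta(M)=\sum_i\eta_i\dim M_i$.

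\subsection{Toric orbifolds}
We use the quotient presentation of \cite{BCS,FMN}. A projective toric orbifold $\XX$ is given by a complete simplicial fan $\Sigma$ in $N_\QQ$ and a nonzero lattice vector $v_\tau$ on each ray $\tau\in\Sigma(1)$. There is an exact sequence
\begin{equation}\label{cox}
N^\vee\xrightarrow{\ (v_\tau)\ }\ZZ^{\Sigma(1)}\xrightarrow{\ \deg\ }\Pic(\XX)\longrightarrow0 .
\end{equation}
We have $\XX=[U_\Sigma/K]$, where $K=\Hom(\Pic(\XX),\kk^\times)$ and $U_\Sigma\subset\AA^{\Sigma(1)}$ consists of the points whose vanishing coordinates are indexed by rays of a single cone. The monomials $x^u$ with $\deg u=L$ form a basis of the sections of $L$. Thus $L$ is base-point free when they have no common zero on $U_\Sigma$.

\subsection{Stability}
Let a reductive group $H$ act on an affine variety $V$, let $\Delta$ be a central subtorus acting trivially, and let $\chi$ be a character. A point $p$ is \emph{$\chi$-semistable} if $f(p)\neq0$ for some semi-invariant $f$ of weight $\chi^m$ with $m>0$. It is \emph{$\chi$-stable} if moreover its stabilizer is finite modulo $\Delta$ and $f$ can be chosen so that all orbits in $\{f\ne0\}$ are closed. We call $\chi$ \emph{generic} if the two notions agree.

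\begin{thm}[Numerical criterion, {\cite[Proposition 2.5]{King}}]\label{HM}
A point $p$ is $\chi$-semistable (resp.\ $\chi$-stable) if and only if $\chi$ is trivial on $\Delta$ and $\langle\chi,\lambda\rangle\geq0$ (resp.\ $>0$) for every one-parameter subgroup $\lambda$, not contained in $\Delta$, for which $\lim_{s\to0}\lambda(s)p$ exists in $V$.
\end{thm}

King states this for a linear action. The version above follows by embedding $V$ as a closed invariant subvariety of a faithful representation of $H/\Delta$. The criterion also shows that a generic character stays generic on closed invariant subvarieties. In the following standard lemma, $\Delta$ is trivial.

\begin{lemma}\label{generic}
Let a torus act on an affine variety $V$, and let $\eta_1,\dots,\eta_k$ be characters that span the rational character space. Then $\sum m_i\eta_i$ is generic for some positive integers $m_i$.
\end{lemma}

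\begin{proof}
Fix finitely many homogeneous generators of $\kk[V]$. Choose $\theta=\sum m_i\eta_i$ outside the finitely many proper subspaces spanned by weights of generators. If $p$ is semistable, then some monomial in the generators, of weight a positive multiple of $\theta$, is nonzero at $p$. By the choice of $\theta$, the weights of its factors span. A nontrivial $\lambda$ with a limit at $p$ pairs nonnegatively with all these weights, hence positively with one of them. So $\langle\theta,\lambda\rangle>0$, and $p$ is stable.
\end{proof}

\section{Stability of refined representations}\label{Refine}

We first recall the definitions of \cite[Section 3]{Abd}. A \emph{labelling} of $Q$ is a homomorphism $l\colon\ZZ^{Q_1}\to\ZZ^d$. Put $R=\inc(\ker l)$ and choose a basis $\BB$ of $R$. Given vector spaces $W_i$ of dimensions $\alpha_i$, write $\det_bW=\bigotimes_i(\det W_i)^{\otimes b_i}$. A \emph{refined representation} is a point $W=(w_a,f_b)$ of the affine variety
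\[
\RR(Q,l,\alpha)=\prod_{a\in Q_1}\Hom(W_{t(a)},W_{h(a)})\times\prod_{b\in\BB}\big(\det\nolimits_bW\setminus\{0\}\big).
\]
The group $\GL(\alpha)=\prod_i\GL(W_i)$ acts on this variety, and its characters are $\chi_\theta=\prod_i\det_i^{\theta_i}$. As in \cite{Abd}, the scalars $\Delta$ are taken to act trivially. This means that $b(\alpha)=0$ for all $b\in\BB$, which is automatic for $\alpha=(1,\dots,1)$. Put $\PGL(\alpha)=\GL(\alpha)/\Delta$.

\begin{defn}\label{stab}
A \emph{proper filtration} $M_\bullet$ of $W$ is a nonempty chain $M_1\subseteq\dots\subseteq M_k$ of nonzero proper subrepresentations of $(W_i,w_a)$. Put $\eta(M_\bullet)=\sum_j\eta(M_j)$. We call $W$ \emph{$\theta$-semistable} (resp.\ \emph{$\theta$-stable}) if $\theta(\alpha)=0$ and $\theta(M_\bullet)\geq0$ (resp.\ $>0$) for every proper filtration with $b(M_\bullet)=0$ for all $b\in\BB$. The moduli stack is $\MM_\theta(Q,l,\alpha)=[\RR(Q,l,\alpha)^{ss}_\theta/\PGL(\alpha)]$.
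\end{defn}

\begin{thm}
A point of $\RR(Q,l,\alpha)$ is $\theta$-semistable (resp.\ $\theta$-stable) exactly when it is $\chi_\theta$-semistable (resp.\ $\chi_\theta$-stable) for $\GL(\alpha)$.
\end{thm}

\begin{proof}
Both sides require $\theta(\alpha)=0$, so assume this. Following \cite[Section 3]{King}, view a one-parameter subgroup $\lambda$ as a $\ZZ$-grading of the spaces $W_i$. Let $M_\bullet$ list, with repetitions, those $W^{\geq m}$ that are nonzero and proper. This list is empty exactly when $\lambda$ lies in $\Delta$, and every proper filtration arises in this way, by choosing complements. If $\eta(\alpha)=0$, summation by parts gives
\[
\langle\chi_\eta,\lambda\rangle=\sum_m m\,\eta(W^m)=\sum_m\eta(W^{\geq m})=\eta(M_\bullet).
\]
Now $\lambda(s)$ multiplies the block $W^m\to W^{m'}$ of $w_a$ by $s^{m'-m}$, and multiplies $f_b$ by $s^{b(M_\bullet)}$. So the limit exists in $\RR(Q,l,\alpha)$ exactly when the $M_j$ are subrepresentations and all $b(M_\bullet)$ vanish. Theorem \ref{HM} thus becomes Definition \ref{stab}.
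\end{proof}

\section{Linear series from quivers of sections}\label{Quiver}

From now on $\alpha=(1,\dots,1)$, and we write $T=\PGL(\alpha)=\Hom(\Wt(Q),\kk^\times)$. Let $\LL=(L_0=\OO_\XX,L_1,\dots,L_r)$ be distinct effective line bundles on a projective toric orbifold $\XX$. The \emph{quiver of sections} $Q$ has vertices $0,\dots,r$. It has one arrow $a\colon i\to j$, with label $\div(a)=u$, for each nonconstant monomial $x^u$ of degree $L_j\otimes L_i^\vee$ that does not factor through any $L_k$ as a product of two nonconstant monomials. By repeated factorization, every monomial of degree $L_j\otimes L_i^\vee$ labels a path from $i$ to $j$.

The homomorphism $\pic\colon\Wt(Q)\to\Pic(\XX)$, $\ee_j-\ee_i\mapsto L_j\otimes L_i^\vee$, satisfies $\pic\circ\inc=\deg\circ\div$. In particular it kills $R=\inc(\ker\div)$. The space $\RR(Q,\div)$ has coordinates $y_a$ of weight $\inc(a)$ and invertible coordinates $z_b$ of weight $b$. Hence the map
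\[
\Psi\colon U_\Sigma\to\RR(Q,\div),\qquad y_a=x^{\div(a)},\quad z_b=1,
\]
is equivariant along $\pic^\vee\colon K\to T$. It defines $\psi_\theta\colon\XX\dashrightarrow\MM_\theta(Q,\div)$, which is a morphism when the image of $\Psi$ is $\theta$-semistable. Put
\[
S=\{\ee_j-\ee_i\mid L_j\otimes L_i^\vee\text{ is base-point free}\},\qquad\LL_{\rm bpf}=\pic(S).
\]

\begin{lemma}\label{span}
If $\rank\ZZ\LL=\rank\ZZ\LL_{\rm bpf}$, then $S\cup\BB$ spans $\Wt(Q)_\QQ$.
\end{lemma}

\begin{proof}
Let $\lambda\colon\Wt(Q)\to\QQ$ be a linear form vanishing on $S$ and $\BB$. We show that $\lambda=0$. Since $\lambda\circ\inc$ kills $\ker\div$, it equals $w\circ\div$ for a rational linear form $w=(w_\tau)$ on $\ZZ^{\Sigma(1)}$. The fan is complete, so $\sum w_\tau v_\tau$ lies in some cone $\sigma$. It therefore equals $\sum w'_\tau v_\tau$, where $w'\geq0$ is supported on the rays of $\sigma$. By \eqref{cox}, $w-w'=\varphi\circ\deg$ for a homomorphism $\varphi\colon\Pic(\XX)\to\QQ$. For every path $p$ we thus have
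\begin{equation}\label{sign}
\lambda(\inc p)=w'(\div p)+\varphi(\pic(\inc p)).
\end{equation}

Let $s\in S$. Some monomial of degree $\pic(s)$ is nonzero at a point of $U_\Sigma$ where the variables of $\sigma$ vanish. It involves none of those variables, and it labels a path $p$ with $\inc p=s$. For this path, \eqref{sign} reads $0=\varphi(\pic s)$. So $\varphi$ vanishes on $\LL_{\rm bpf}$, and by the rank hypothesis it vanishes on $\ZZ\LL$.

Now \eqref{sign} gives $\lambda(\inc a)=w'(\div a)\geq0$ for every arrow $a$. The same conclusion holds for $-\lambda$. Hence $\lambda=0$.
\end{proof}

\begin{thm}
If $\ZZ\LL$ and $\ZZ\LL_{\rm bpf}$ have the same rank, then $\psi_\theta$ is a morphism for some generic $\theta$.
\end{thm}

\begin{proof}
Lemmas \ref{generic} and \ref{span} give a generic $\theta=\sum_{s\in S}m_ss+\sum_{b\in\BB}m_bb$ with positive integer coefficients. Fix $q\in U_\Sigma$. For each $s\in S$, base-point freeness gives a path $p_s$ with $\inc p_s=s$ whose label is nonzero at $q$. The monomial $\prod_s(y^{p_s})^{m_s}\prod_bz_b^{m_b}$ has weight $\theta$ and is nonzero at $\Psi(q)$.
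\end{proof}

Let $\pi$ be the map from $\XX$ to its coarse space. A vector bundle is \emph{$\pi$-ample} if the stabilizer of each point acts faithfully on the fibre there. A morphism of stacks is representable if and only if it is injective on the stabilizer of every geometric point \cite[Lemma 2.3.9]{AH}.

\begin{thm}
When $\psi_\theta$ is a morphism, it is representable exactly when $L_1\oplus\dots\oplus L_r$ is $\pi$-ample.
\end{thm}

\begin{proof}
On the stabilizer $K_q$ of $q\in U_\Sigma$, the map $\psi_\theta$ is the restriction of $\pic^\vee\colon K\to T$. In the basis $\ee_j-\ee_0$ of $\Wt(Q)$, its components are the characters $L_1,\dots,L_r$. So it is the representation of $K_q$ on the fibre of $\bigoplus_jL_j$.
\end{proof}

\section{Application to the McKay quiver}\label{McKay}

Let $G\subset\GL(n,\kk)$ be finite abelian. We take $G$ to be diagonal and write $G^\vee$ additively. Then $\kk[x]=\kk[x_1,\dots,x_n]$ is graded by a surjection $\deg\colon\NN^n\to G^\vee$; let $\rho_i$ be the degree of $x_i$. The \emph{McKay quiver} $Q$ is the quiver of sections of the collection $\LL$ of all line bundles on $[\AA^n/G]$. It has vertex set $G^\vee$ and, for each $\rho$ and $i$, an arrow $(\rho,i)\colon\rho\to\rho+\rho_i$ labelled by $x_i$.

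Setting $\ee_0=0$ identifies $\Wt(Q)$ with the free abelian group on the $\ee_\rho$ with $\rho\neq0$, and then $\pic(\ee_\rho)=\rho$. Write $t^\eta\in\kk[T]$ for the character $\eta$, and put $t_\rho=t^{\ee_\rho}$, so that $t_0=1$.

\begin{lemma}\label{R}
The lattice $R=\inc(\ker\div)$ equals $\ker(\pic)$, and it is generated by the elements $b_{\rho,\sigma}=\ee_{\rho+\sigma}-\ee_\rho-\ee_\sigma$.
\end{lemma}

\begin{proof}
Let $R'$ be the subgroup they generate. A monomial of degree $\rho$ labels both a path $\sigma\to\rho+\sigma$ and a path $0\to\rho$, so $R'\subseteq R\subseteq\ker(\pic)$. The map $\rho\mapsto\ee_\rho$ is a surjective homomorphism $G^\vee\to\Wt(Q)/R'$ with left inverse $\pic$. Hence $R'=\ker(\pic)$.
\end{proof}

Let $\BB$ be any set of elements $b_{\rho,\sigma}$ that generates $R$. The ideal $I_{\LL,\BB}$ on $\AA^{Q_1}\times\AA^\BB$ is generated by the binomials $y^uz^v-y^{u'}z^{v'}$ whose two terms have the same $T$-weight and satisfy $\div u=\div u'$. In other words, it is the kernel of the monomial map
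\[
y_{\rho,i}\mapsto x_i\,t_{\rho+\rho_i}/t_\rho,\qquad z_b\mapsto t^b .
\]
We may therefore work inside the domain $\kk[x]\otimes\kk[T]$, with the three subrings
\[
A=\kk[\,x_i\,t_{\rho+\rho_i}/t_\rho\,]\ \subseteq\ B=A[\,t^b\mid b\in\BB\,]\ \subseteq\ C=\operatorname{span}\{x^ut^\eta\mid\deg u=\pic\eta\}.
\]
Here $\VV(I_{\LL,\BB})=\Spec B$, and $x^ut^\eta$ has $T$-weight $\eta$. Multiplying along a path gives
\begin{equation}\label{path}
x^u\,t_{\rho+\sigma}/t_\sigma\in A\qquad\text{whenever }\deg u=\rho .
\end{equation}
In particular $A$ contains $x^ut_{\deg u}$ for every $u\in\NN^n$, and so it contains $\kk[x]^G$. Let $U\subseteq\Spec A$ be the open set on which, for each $\rho$, some function $x^ut_\rho$ with $\deg u=\rho$ is nonzero.

The scheme $G\text{-Hilb}(\AA^n)$ represents families of $G$-clusters. Over a base $Z$, these are the $G^\vee$-graded quotient algebras $F$ of $\OO_Z[x]$ in which each $F_\rho$ is a line bundle. The reduced closure of the set of $G$-orbits in $(\kk^\times)^n$ is the component $\Hilb^G(\AA^n)$. The Hilbert--Chow morphism to $\AA^n/G$ records the scalars by which $\kk[x]^G$ acts on $F_0=\OO_Z$. It is well known to be projective; see for instance \cite{Nak,BKR}.

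\begin{lemma}[Craw--Maclagan--Thomas]\label{hilb}
There is a $T$-torsor $U\to\Hilb^G(\AA^n)$ that commutes with the maps to $\AA^n/G$.
\end{lemma}

\begin{proof}
Let $P\to G\text{-Hilb}(\AA^n)$ be the $T$-torsor of choices of generators $\varepsilon_\rho$ of $F_\rho$ with $\varepsilon_0=1$. Multiplication by the $i$th variable is an operator of the form $X_i\varepsilon_\rho=y_{\rho,i}\,\varepsilon_{\rho+\rho_i}$. This identifies $P$ with the locally closed subscheme of $\AA^{Q_1}$ on which the $X_i$ commute and $\varepsilon_0$ is a cyclic vector. The inverse map takes the annihilator of $\varepsilon_0$. On $\Spec A$ the $X_i$ commute and $X^u\varepsilon_0=(x^ut_\rho)\varepsilon_\rho$ for $\deg u=\rho$. Hence $U=P\cap\Spec A$ is a reduced closed subscheme of $P$. The case $\rho=0$ gives the compatibility with $\AA^n/G$.

On the orbit of $x\in(\kk^\times)^n$, the possible generators are $\varepsilon_\rho(gx)=\rho(g)/t_\rho$ with $t\in T$. They give $y_{\rho,i}=x_it_{\rho+\rho_i}/t_\rho$, and these points are dense in $U$ by the definition of $A$. Since a torsor is smooth, pulling back to $P$ commutes with taking reduced closures. So $U$ is the preimage of $\Hilb^G(\AA^n)$.
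\end{proof}

\begin{thm}\label{main}
Let $\theta_1=\sum_{b\in\BB}m_bb$ and $\theta_2=\sum_{\rho\neq0}m_\rho\ee_\rho$ have positive integer coefficients. Then
\[
[\VV(I_{\LL,\BB})^{ss}_{\theta_1}/T]\cong[\AA^n/G]\qquad\text{and}\qquad
[\VV(I_{\LL,\BB})^{ss}_{\theta_2}/T]\cong\Hilb^G(\AA^n).
\]
The coefficients can be chosen so that both weights are generic.
\end{thm}

\begin{proof}
The lattice $R$ has finite index in $\Wt(Q)$, so both $\BB$ and $\{\ee_\rho\}$ span $\Wt(Q)_\QQ$. The last claim is then Lemma \ref{generic}, applied to $\AA^{Q_1}\times\AA^\BB$.

\emph{The weight $\theta_1$.} Since $\pic\theta_1=0$, every element of $B$ of weight $m\theta_1$ lies in $\kk[x]^G\,t^{m\theta_1}$. As $B$ contains $\kk[x]^G$ and $t^{\theta_1}$, the semistable locus is $\Spec B[t^{-\theta_1}]$. Each $t^b$ with $b\in\BB$ is a unit of this subring of $C$, so the subring contains $t^r$ for all $r\in R=\ker(\pic)$. It therefore contains every monomial
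\[
x^ut^\eta=(x^ut_{\deg u})\;t^{\eta-\ee_{\deg u}}
\]
of $C$, and so equals $C$. Now $C$ is the ring of invariants for the free action $g\cdot(x,(t_\rho))=(gx,(\rho(g)^{-1}t_\rho))$ of $G$ on $\AA^n\times T$. Hence
\[
[\Spec C/T]\cong[(\AA^n\times T)/(G\times T)]\cong[\AA^n/G].
\]

\emph{The weight $\theta_2$.} Consider the functions $f=\prod_{\rho\neq0}(x^{u_\rho}t_\rho)^{m_\rho}\in A$, where $\deg u_\rho=\rho$. They have weight $\theta_2$, and $U=\bigcup_f\Spec A[1/f]$. By \eqref{path}, taking $u_0=0$, we have
\begin{equation}\label{key}
t^{b_{\rho,\sigma}}=\frac{x^{u_\rho}\,t_{\rho+\sigma}/t_\sigma}{x^{u_\rho}\,t_\rho}\in A[1/f].
\end{equation}
Thus $A[1/f]=B[1/f]$. It follows that $U$ is the preimage of the open set $Y^\circ=\bigcup_fD_+(f)$ under the GIT quotient map
\[
(\Spec B)^{ss}_{\theta_2}\longrightarrow Y=\Proj\bigoplus_{m\geq0}B_{m\theta_2}.
\]
So $Y^\circ$ is the categorical quotient of $U$ by $T$, and Lemma \ref{hilb} gives $Y^\circ\cong\Hilb^G(\AA^n)$ over $\AA^n/G$. Therefore $Y^\circ$ is proper over $\AA^n/G$, and so it is closed in the separated $\AA^n/G$-scheme $Y$. But $Y$ is irreducible, because $B$ is a domain. Hence $Y^\circ=Y$ and $(\Spec B)^{ss}_{\theta_2}=U$. Finally, $[U/T]\cong\Hilb^G(\AA^n)$ by Lemma \ref{hilb}.
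\end{proof}

\begin{coro}[{\cite[Corollary 5.5]{Abd}}]
If $G\subset\SL(n,\kk)$ and $n\leq3$, then the second quotient in Theorem \ref{main} is $G\textup{-Hilb}(\AA^n)$.
\end{coro}

\begin{proof}
In this range $G\text{-Hilb}(\AA^n)$ is smooth and irreducible \cite{IN,Nak,BKR}, so it equals $\Hilb^G(\AA^n)$.
\end{proof}

\begin{rmk}
In \cite{Abd} one writes $G^\vee=\bigoplus_j\langle\gamma_j\rangle$ and takes $\BB$ to be a basis of $R$ consisting of elements $b_{\gamma_j,\rho-\gamma_j}$, where $\rho$ is none of the chosen generators. Theorem \ref{main} applies to every such basis, so it contains \cite[Theorem 5.4]{Abd}.

Our proof does not need such a basis, but one exists. Let $d_j>1$ be the order of $\gamma_j$. For each $\rho=\sum c_j\gamma_j$ with $0\leq c_j<d_j$ and $\sum c_j\geq2$, take one $b_{\gamma_j,\rho-\gamma_j}$ with $c_j>0$. Take also every $b_{\gamma_j,-\gamma_j}$. Modulo these elements we have $\ee_\rho=\sum c_j\ee_{\gamma_j}$ and $d_j\ee_{\gamma_j}=0$. They thus generate a subgroup of $R$ of index at most $|G|$ in $\Wt(Q)$, which must be $R$. Their number is $|G|-1=\rank R$, so they form a basis.
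\end{rmk}

\end{document}
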